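\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Global uniqueness for time-dependent anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elastic Dirichlet-to-Neumann map determines all 21 components
of a smooth stiffness tensor that changes in time, starting from a known analytic
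state. The hypotheses on the unknown tensor are pointwise and algebraic. It need
not be close to a reference medium or analytic in any variable, and its rays may
have caustics or be trapped. The proof carries the plane waves and temporal
weights of Oksanen, Rakesh and Salo over to a system with three wave speeds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The dynamic inverse problem of linear elasticity asks whether the stiffness of a
body can be found by shaking its surface. If the body has density $\rho$ and
stiffness tensor $C$, the displacement $u$ satisfies
\[
Pu:=\p_t(\rho\,\p_tu)-\dv(C\nabla u)=0,\qquad (C\nabla u)_{ij}=C_{ijkl}\p_lu_k .
\]
On a smooth bounded domain $\Omega\subset\R^3$ the measurements are described by
the Dirichlet-to-Neumann map
\[
\Lambda_Cf=(C\nabla u)\nu|_{\R\times\p\Omega},\qquad f\in C_c^\infty(\R\times\p\Omega;\R^3),
\]
where $Pu=0$ in $\R\times\Omega$, $u=f$ on the boundary, and $u=0$ for $t\ll0$.
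Results such as \cite{Rac,SUV,HUV,CNO} treat time-independent media with a
material symmetry or a piecewise structure. For a general smooth tensor that
varies in time, as it does in the monitoring of a changing material, uniqueness
has been open.

We solve this problem for media whose early state is known and analytic, under
two algebraic conditions on the values of $C$. The second condition is needed for
only one of the two media being compared.

\subsection{Statement of the results}

Stiffness tensors have the symmetries $C_{ijkl}=C_{jikl}=C_{klij}$. For any tensor
with these symmetries we write $C[\eta,\xi]$ for the matrix with $(i,k)$ entry
$C_{ijkl}\eta_j\xi_l$. Then $C[\xi]=C[\xi,\xi]$ is the Christoffel matrix. A
\emph{medium} is a pair $(\rho,C)$, real and smooth on $\R^{1+3}$, such that for
some $c_0>0$ the following hold at all points:
\begin{gather}
\rho>0\ \text{ and }\ C\eps:\eps\ge c_0^2\rho|\eps|^2\ \text{ for all symmetric matrices }\eps,\label{A1}\\
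\text{the largest eigenvalue $\lambda(\xi)$ of $C[\xi]$ is simple for }\xi\in\R^3\setminus0.\label{A2}
\end{gather}
Condition \eqref{A2} is the usual requirement that the quasi-pressure wave is
faster than the shear waves. The second algebraic condition says that no sheet of
the slowness surface is an ellipsoid:
\begin{equation}\label{A3}
\text{there is no quadratic form $q$ with }\det(C[\xi]-q(\xi)I)=0\text{ for all }\xi\in\R^3 .
\end{equation}
This condition is open, and it holds outside a proper algebraic set of tensors
\cite{HILV}. Example~\ref{ex_cubic} verifies \eqref{A2}--\eqref{A3} for an
explicit class of crystals, whose anisotropy can be arbitrarily weak.

Our first theorem uses measurements on the surface of the body only.

\begin{Theorem}\label{thm1}
Let $(\rho,C)$ and $(\rho,C')$ be media with $C=C'$ outside $\R\times\Omega$.
Assume that for $t\le0$ one has $C=C'$, and that $\rho$ and $C$ are then
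independent of $t$ and real analytic near $\overline\Omega$. If $C$ satisfies
\eqref{A3} on $\supp(C-C')$ and $\Lambda_C=\Lambda_{C'}$, then $C=C'$.
\end{Theorem}

The second theorem needs no analyticity at any time. Let $M\subset\R^{1+3}$ be a
compact domain with piecewise smooth boundary and unit normal $(\nu_t,\nu_x)$,
and let
\[
\mathcal C_C=\bigl\{\bigl(u,\ (C\nabla u)\nu_x-\rho\nu_t\p_tu\bigr)\big|_{\p M}\,:\,
u\in C^\infty(M;\R^3),\ Pu=0\bigr\}.
\]

\begin{Theorem}\label{thm2}
Let $(\rho,C)$ and $(\rho,C')$ be media with $C=C'$ outside $M$. If $C$ satisfies
\eqref{A3} on $\supp(C-C')$ and $\mathcal C_C=\mathcal C_{C'}$, then $C=C'$.
\end{Theorem}

There is no gauge in either conclusion, and nothing is assumed about the rays.

\begin{Remark}
The theorems leave three cases aside. They do not apply to a time-independent
tensor that is not known at any time. They exclude isotropic and transversely
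isotropic points, see Remark~\ref{rem_iso}. They also take the density to be the
same in both media, which is automatic if the densities are independent of time
and agree initially.
\end{Remark}

Both theorems follow from a result about plane waves. Suppose that the medium is
constant for $|x|\ge R$. Let $\Sigma=\{p\,:\,\lambda(p)=\rho\}$ be the fast
slowness surface of the constant medium, and let $e_p$ be a unit eigenvector for
$\lambda(p)$. For $p\in\Sigma$ and a delay $s\in\R$, the \emph{plane wave}
$U_{p,s}$ is defined by
\[
PU_{p,s}=0\ \text{ in }\R^{1+3},\qquad U_{p,s}=e_pH(t+p\cdot x-s)\ \text{ for }t\ll0,
\]
where $H$ is the Heaviside function. We regard $U_{p,s}$ as a distribution in $s$.
Integrating it against a test function of $s$ gives a smooth solution of $Pu=0$.

\begin{Theorem}\label{thm3}
Let $(\rho,C)$ and $(\rho,C')$ be media that equal the same constant medium for
$|x|\ge R$. Assume that $C=C'$ for $t\ge T$ and that $C$ satisfies \eqref{A3} on
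$\supp(C-C')$. Let $O\subset\Sigma$ have positive measure. If
\[
U_{p,s}=U'_{p,s}\ \text{ in }\{t>T\}\quad\text{for all }p\in O,\ s\in\R,
\]
then $C=C'$.
\end{Theorem}

Thus quasi-pressure waves sent from an arbitrarily narrow aperture determine the
whole tensor.

\subsection{Previous literature}

For time-independent isotropic media, the wave speeds were recovered under
conditions on the rays in \cite{Rac,SUV}. Global isotropic results have recently
appeared for the static problem \cite{OAI} and the dynamic problem \cite{DDDZ}.
In the anisotropic case there are partial results and obstructions \cite{MR}, and
results for transversely isotropic \cite{HUV} and piecewise homogeneous
\cite{CNO} media. Anisotropic perturbations in elastic scattering are studied in
\cite{LMOSZ}, and boundary determination in \cite{ISSW}. The Finsler geometry of
the fastest wave was used in \cite{HILS}. We owe to \cite{HILV} the idea that one
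polarization determines a tensor whose slowness surface is irreducible. All of
these works concern coefficients that do not depend on time.

For time-dependent coefficients the literature deals mainly with equations having
a single wave speed. Boundary control arguments apply when the dependence on time
is analytic \cite{Esk}, or in a fixed conformal class under curvature bounds
\cite{AFO}. Uniqueness can fail if part of the domain cannot exchange signals with
the boundary \cite{OS}. The lower bound in \eqref{A1} rules this out.

The closest work, and the source of our method, is \cite{ORS}. There Oksanen,
Rakesh and Salo determine a Lorentzian metric when one of the two metrics is close
to Minkowski or, more generally, has smooth global eikonal solutions with suitable
independence properties. Stability is studied in \cite{FO}. The idea of
\cite{ORS}, which builds on \cite{KRS}, is to estimate the difference of two plane
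waves on their front by an energy inequality with a temporal weight. Integration
over the delay then bounds the difference of the coefficients by a small multiple
of itself.

We keep this scheme and add three ingredients. First, we run it only near a latest
point where the media differ. By Sard's theorem almost every plane wave has a
smooth front at that point, so no global condition on the rays is needed. Second,
on the fastest front the energy flux controls every first derivative except the
normal derivative of the fast component. This gives two vector equations for each
incident direction. Third, we do not fix an eikonal gauge. We eliminate the eikonal
solutions from these equations and obtain a system for $C-C'$ alone, which is
elliptic because of \eqref{A3}. To our knowledge the theorems above are the first
uniqueness results for a time-dependent, fully anisotropic stiffness tensor.

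\subsection{Organization of article}

Section~\ref{sec_proof} derives Theorem~\ref{thm3} from several propositions,
most of whose proofs are postponed. Section~\ref{sec_dir} studies the fastest
fronts, and Section~\ref{sec_waves} describes the plane waves near them. The
weighted estimates are proved in Section~\ref{sec_est}, and the algebraic step in
Section~\ref{sec_alg}. Section~\ref{sec_red} reduces
Theorems~\ref{thm1}--\ref{thm2} to Theorem~\ref{thm3}.

\section{Proof of Theorem \ref{thm3}}\label{sec_proof}

We write $z=(t,x)$, $d=(\p_t,\nabla)$ and $P=-\p_\mu A^{\mu\nu}\p_\nu$. Here
$A^{00}=-\rho I$, $A^{0j}=A^{j0}=0$ and $(A^{jl})_{ik}=C_{ijkl}$. For covectors
$\zeta=(\tau,\xi)$ and $\eta=(\eta_0,\hat\eta)$ let
\[
a(\zeta,\eta)=\tfrac12A^{\mu\nu}(\zeta_\mu\eta_\nu+\eta_\mu\zeta_\nu),\qquad
a(\zeta)=a(\zeta,\zeta)=C[\xi]-\rho\tau^2I .
\]
Let $F(z,\xi)=(\lambda/\rho)^{1/2}$, and let $e$ be a unit eigenvector for
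$\lambda$. For a function $h$ of one variable,
\begin{gather}
P(v\,h(\varphi))=(Pv)\,h(\varphi)+(Lv)\,h'(\varphi)-a(d\varphi)v\,h''(\varphi),\label{conj}\\
Lv=-A^{\mu\nu}\p_\mu\varphi\,\p_\nu v-\p_\mu(A^{\mu\nu}\p_\nu\varphi\,v).\notag
\end{gather}
In the rest of this section, primes refer to the second medium.

Suppose that $\bar C=C-C'$ is not identically zero. Its support is a closed subset
of $\{t\le T,\ |x|\le R\}$, so it contains a point $z_0=(t_0,x_0)$ at which $t$ is
largest. Since $P=P'$ for $t\ge t_0$, uniqueness in the backward Cauchy problem gives
\begin{equation}\label{future}
U_{p,s}=U'_{p,s}\ \text{ in }\{t>t_0\},\qquad p\in O,\ s\in\R.
\end{equation}
We will reach a contradiction by showing that $\bar C=0$ near $z_0$. The first
step is to describe the plane waves there.

\begin{Proposition}\label{prop_wave}
There is a set $\Sigma_{\rm reg}\subset\Sigma$ of full measure with the following
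properties. For $p\in\Sigma_{\rm reg}$ there are a ball $N$ centred at $z_0$, an
open interval $I$, a smooth function $\varphi=\varphi_p:N\to I$ and a smooth,
nowhere vanishing $u:N\times I\to\R^3$ such that
\begin{enumerate}
\item[(a)] $\p_t\varphi=F(z,\nabla\varphi)>0$, and $U_{p,s}=0$ in
$N\cap\{\varphi<s\}$ for all $s$;
\item[(b)] $U_{p,s}(z)=u(z,s)H(\varphi(z)-s)$ in $N\times I$.
\end{enumerate}
Moreover, if $p$ ranges over a subset of $\Sigma_{\rm reg}$ that is not a null
set, then the directions of $\nabla\varphi_p(z_0)$ do not form a null set in $S^2$.
\end{Proposition}

Insert (b) into \eqref{conj}, and expand the terms that are singular at
$s=\varphi$ by Taylor's formula in $s$. Since $PU_{p,s}=0$, we find
\begin{gather}
Pu=0\quad\text{in }\{\varphi\ge s\},\label{inside}\\
a(d\varphi)u=0\quad\text{and}\quad Lu=a(d\varphi)\p_su\quad\text{on }\{\varphi=s\}.\label{front}
\end{gather}
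The same statements hold for the second medium. Let
$O_{\rm reg}=O\cap\Sigma_{\rm reg}\cap\Sigma'_{\rm reg}$, a set of positive measure.

\begin{Proposition}\label{prop_agree}
For $p\in O_{\rm reg}$ one can use the same $N$ and $I$ for both media. In
$N\cap\{t>t_0\}$ one has $\varphi=\varphi'$, and $u=u'$ whenever $s\le\varphi$.
\end{Proposition}

Next we introduce the temporal weight and the norms
\[
\psi=t-t_0-|x-x_0|^2,\qquad
\norm f_k=\norm{(\sigma^2-\Delta_z)^{k/2}(e^{\sigma\psi}f)}_{L^2(\R^4)},\quad k=-1,0,1,
\]
for $f$ supported in $N$ and $\sigma\ge1$. Constants in $\lesssim$ never depend on
$\sigma$ or $s$. The norm $\norm f_1$ is equivalent to
$\sigma\norm f_0+\norm{df}_0$. A differential operator of order $m$ with smooth
coefficients is bounded from $\norm\cdot_k$ to $\norm\cdot_{k-m}$, uniformly in
$\sigma$.

Let $\Gamma_s=N\cap\{\varphi=s\}$. This is a graph over $x$, and the vector fields
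$D=\nabla-(\nabla\varphi/\p_t\varphi)\p_t$ are tangent to it.

\begin{Proposition}\label{prop_energy}
If $N$ is small and $\sigma$ is large, then for $w\in C_c^\infty(N;\R^3)$ and $s\in\R$,
\begin{gather}
\sigma\int_{\Gamma_s}e^{2\sigma\psi}\bigl(\sigma^2|w|^2+|Dw|^2+|a(d\varphi)\p_tw|^2\bigr)dx
\lesssim\int_{\{\varphi>s\}}e^{2\sigma\psi}|Pw|^2dz,\label{trace}\\
\sigma\norm w_1\lesssim\norm{Pw}_0.\label{bulk}
\end{gather}
\end{Proposition}

Fix $\chi\in C_c^\infty(N)$ with $\chi=1$ near $z_0$. There is $c>0$ such that
$\psi\le-2c$ on $\supp(d\chi)\cap\{t\le t_0\}$. All functions estimated below vanish
for $t>t_0$. Commuting $\chi$ with a differential operator therefore produces an
error $O(e^{-c\sigma})$, even after multiplication by a power of $\sigma$. We write
$X\preceq Y$ for $X\lesssim Y+e^{-c\sigma}$.

Fix $p\in O_{\rm reg}$. For a function $g(z,s)$, put $g^\flat(z)=g(z,\varphi(z))$.
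Let
\[
\bar\varphi=\varphi-\varphi',\qquad w=u-u',\qquad v=(u')^\flat,
\]
and define the $\R^3$-valued functions
\begin{align*}
E_1&=\bar C[\nabla\varphi']v+a(d\varphi+d\varphi',d\bar\varphi)v,\\
E_2&=\bigl(\p_j\bar C_{ijkl}\,\p_l\varphi'\,v_k\bigr)_{i=1}^3+(\p_\mu\p_\nu\bar\varphi)A^{\mu\nu}v .
\end{align*}
The main consequence of the weighted estimate is that these are small.

\begin{Proposition}\label{prop_small}
For large $\sigma$,
\[
\norm{\chi E_1}_1+\norm{\chi E_2}_0+\norm{\chi\bar\varphi}_1\preceq\sigma^{-1/2}\norm{\chi\bar C}_1 .
\]
\end{Proposition}

\begin{proof}
In $\{\varphi\ge s\}$, equation \eqref{inside} gives
$Pw=\dv(\bar C\nabla u')-P'u'$. The functions $P'u'$ and $\p_sP'u'$ are smooth and
vanish for $s\le\varphi'$. Hence they are $O((s-\varphi')_+)$, which is
$O(|\bar\varphi|)$ when $s\le\varphi$. Thus
\[
|Pw|+|P\p_sw|\lesssim|\bar C|+|\nabla\bar C|+|\bar\varphi|\quad\text{in }\{\varphi\ge s\}.
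\]
We apply \eqref{trace} to $\chi w$ and to $\chi\p_sw$, and integrate over the delay
$s\in I$. Since $dx\,ds=\p_t\varphi\,dz$ on the fronts, the function
\[
m=\sigma|w^\flat|+|(Dw)^\flat|+|a(d\varphi)(\p_tw)^\flat|+|(\p_sw)^\flat|
\]
satisfies
\begin{equation}\label{m}
\norm{\chi m}_0\preceq\sigma^{-1/2}\bigl(\norm{\chi\bar C}_1+\norm{\chi\bar\varphi}_0\bigr).
\end{equation}

To bound $E_1$, note that $E_1=(a(d\varphi)-a'(d\varphi'))v$. By \eqref{front} we
have $a(d\varphi)u^\flat=0$. Also $a'(d\varphi')u'$ vanishes at $s=\varphi'$, so at
$s=\varphi$ it is a smooth multiple of $\bar\varphi$. Hence
\[
E_1=-a(d\varphi)w^\flat+b\bar\varphi
\]
with $b$ smooth. Now $d(w^\flat)=(dw)^\flat+(\p_sw)^\flat d\varphi$, and
\begin{equation}\label{split}
dw=(0,Dw)+\frac{d\varphi}{\p_t\varphi}\,\p_tw .
\end{equation}
It follows that $\sigma|E_1|+|dE_1|\lesssim m+\sigma|\bar\varphi|+|d\bar\varphi|$.

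To bound $E_2$, we use the second equation in \eqref{front}. For $u$ it holds at
$s=\varphi$, and for $u'$ it holds there up to $O(|\bar\varphi|)$. The terms of
$L-L'$ that contain derivatives of $\bar C$ or second derivatives of $\bar\varphi$
are exactly those in $-E_2$. Therefore
\[
\bigl(Lw-a(d\varphi)\p_sw\bigr)^\flat=E_2+O(|\bar C|+|\bar\varphi|+|d\bar\varphi|).
\]
By \eqref{split}, $Lw=-2a(d\varphi)\p_tw/\p_t\varphi+O(|w|+|Dw|)$, so the left side
is $O(m)$. Together with \eqref{m} and
$\norm{\chi\bar C}_0\le\sigma^{-1}\norm{\chi\bar C}_1$, this yields
\begin{equation}\label{E}
\norm{\chi E_1}_1+\norm{\chi E_2}_0\preceq\sigma^{-1/2}\norm{\chi\bar C}_1+\norm{\chi\bar\varphi}_1 .
\end{equation}

Finally, $P(\bar\varphi v)=-E_2+O(|\nabla\bar C|+|\bar\varphi|+|d\bar\varphi|)$, and
$v$ does not vanish. So \eqref{bulk} and \eqref{E} give
$\sigma\norm{\chi\bar\varphi}_1\preceq\norm{\chi\bar C}_1+\norm{\chi\bar\varphi}_1$.
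We absorb the last term and insert the result in \eqref{E}.
\end{proof}

The functions $E_k$ involve two unknowns, and we now eliminate $\bar\varphi$. Write
\[
E_k=Q_k\bar C+B_k\bar\varphi,\qquad k=1,2,
\]
where $Q_k$ and $B_k$ are the differential operators of orders $k-1$ and $k$ that
appear in the definition of $E_k$. Their coefficients are fixed smooth functions.
Let $Z=v\cdot B_1$, which is a scalar vector field, and define
\[
R_kX=Z(Q_kX)-B_k(v\cdot Q_1X).
\]
Then
\[
R_k\bar C=ZE_k-B_k(v\cdot E_1)-[Z,B_k]\bar\varphi .
\]
Both $R_k$ and $[Z,B_k]$ have order at most $k$. Hence Proposition~\ref{prop_small} implies
\begin{equation}\label{R}
\norm{R_1(\chi\bar C)}_0+\norm{R_2(\chi\bar C)}_{-1}\preceq\sigma^{-1/2}\norm{\chi\bar C}_1 .
\end{equation}

We compute the principal symbols of $R_k$ at $z_0$. By
Proposition~\ref{prop_agree} and continuity,
$d\varphi(z_0)=d\varphi'(z_0)=\zeta=(F(z_0,\xi),\xi)$ with $\xi=\nabla\varphi_p(z_0)$.
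Moreover $v(z_0)=u^\flat(z_0)$ is a nonzero multiple of $e=e(\xi)$, by
\eqref{front}. Up to nonzero constant factors, the symbols are therefore
\begin{equation}\label{symbols}
\begin{aligned}
r_1^\xi(\eta)X&=\alpha\,X[\xi]e-\omega\,a(\zeta,\eta)e,\\
r_2^\xi(\eta)X&=2\alpha\,X[\hat\eta,\xi]e-\omega\,a(\eta)e,
\end{aligned}
\end{equation}
where $\alpha=e\cdot a(\zeta,\eta)e$ and $\omega=e\cdot X[\xi]e$. The dot product
is bilinear. The next result is the only place where \eqref{A3} is used.

\begin{Proposition}\label{prop_alg}
Let $C(z_0)$ satisfy \eqref{A1}--\eqref{A3}, let
$\eta\in(\CC\times\R^3)\setminus0$, and let $X$ be a complex tensor with the
symmetries of a stiffness tensor. If $r_1^\xi(\eta)X=r_2^\xi(\eta)X=0$ for a set of
$\xi$ whose directions do not form a null set, then $X=0$.
\end{Proposition}

By Propositions~\ref{prop_wave} and \ref{prop_alg}, for each unit vector
$\eta\in\CC\times\R^3$ the symbols \eqref{symbols} with $p\in O_{\rm reg}$ have no
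common kernel. Since $X$ lies in a finite dimensional space, finitely many $p$
suffice, and they also suffice for nearby $\eta$. By compactness, one finite set of
directions $p$ works for every $\eta\neq0$. From now on $R_k$ denotes the system
obtained by stacking the operators for these directions. We take $N$ small enough
to serve all of them, so that \eqref{R} holds for the stacked system.

\begin{Proposition}\label{prop_ell}
Let $R_k$, $k=1,2$, be systems of differential operators of order $k$. Assume that
their principal symbols at $z_0$ have no common kernel for any
$\eta\in(\CC\times\R^3)\setminus0$. If $N$ is small and $\sigma$ is large, then
\[
\norm X_1\lesssim\norm{R_1X}_0+\norm{R_2X}_{-1},\qquad X\in C_c^\infty(N).
\]
\end{Proposition}

We fix such an $N$, and then $\chi$ and $c$. Proposition~\ref{prop_ell} and
\eqref{R} give
\[
\norm{\chi\bar C}_1\lesssim\sigma^{-1/2}\norm{\chi\bar C}_1+e^{-c\sigma}.
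\]
Thus $\norm{e^{\sigma\psi}\chi\bar C}_{L^2}\lesssim e^{-c\sigma}$ as
$\sigma\to\infty$, which forces $\chi\bar C=0$ in $\{\psi>-c\}$. In particular
$\bar C=0$ near $z_0$. This contradicts $z_0\in\supp\bar C$ and proves
Theorem~\ref{thm3}.

\section{Regular directions}\label{sec_dir}

In this section and the next we consider one medium, constant for $|x|\ge R$, and a
point $z_0$ with $|x_0|\le R$. The function $F(z,\cdot)$ is a norm, since it is the
maximum of the norms $(C[\xi]v\cdot v/\rho)^{1/2}$ over unit vectors $v$. It is
smooth for $\xi\ne0$ by \eqref{A2}, and $F\ge c_0|\xi|$ by \eqref{A1}.

A Lipschitz curve $(t,x(t))$ is \emph{causal} if $\xi\cdot\dot x\le F(t,x,\xi)$ for
all $\xi$ and almost every $t$. We write $J^-(z)$ for the set of points that can be
joined to the later point $z$ by a causal curve, including $z$ itself. A
\emph{ray} is a solution of
\[
\dot x=-F_\xi(t,x,\xi),\qquad\dot\xi=F_x(t,x,\xi),\qquad\xi\ne0 .
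\]
Rays are causal. We use three standard facts, valid for any initial time $t_1$.
\begin{enumerate}
\item[(F1)] Uniform limits of causal curves are causal. Hence the relation
$\tilde z\in J^-(z)$ is closed, and $J^-(z)\cap\{t\ge t_1\}$ is compact.
\item[(F2)] A causal curve that maximizes $p\cdot x(t_1)$ among the causal curves
ending at $z$ is a ray with $\xi(t_1)=p$. This is Pontryagin's maximum principle
\cite[Chapter~7]{CS} for the system $\dot x=-rF_\xi(t,x,\theta)$ with controls
$(r,\theta)\in[0,1]\times S^2$. The velocities of this system fill the convex set
with support function $F$.
\item[(F3)] If $w$ is smooth for $t\ge t_1$, and if $Pw$ and the Cauchy data of $w$
at time $t_1$ vanish near $J^-(z)$, then $w(z)=0$. This is sharp finite speed of
propagation \cite{JMR}, applied to the symmetric hyperbolic system for velocity and
strain. Its largest speed in the direction $\xi$ is $F$.
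\end{enumerate}

Set $s_*=t_0-2R/c_0$ and $t_1=s_*-R\max_\Sigma|p|-2$. For $s\ge s_*-1$, the set
$\{t+p\cdot x\ge s\}$ stays outside $\{|x|\le R\}$ until time $t_1+1/2$. So $U_{p,s}$
equals the incident wave until that time. For $t\ge t_1$ define
\[
\varphi(z)=\max\{t_1+p\cdot y\,:\,(t_1,y)\in J^-(z)\}.
\]
This function is nondecreasing along causal curves. By (F3),
\begin{equation}\label{support}
U_{p,s}=0\ \text{ in }\{\varphi<s\},\qquad s\ge s_*-1 .
\end{equation}

We claim that $s_0:=\varphi(z_0)\ge s_*$. To see this, follow the straight ray of
the constant medium with covector $p$ that arrives at $Rp/|p|$ at time $s_*$. It
stays outside the ball before that time, and $t+p\cdot x$ is constant on it. Then
move to $x_0$ with speed at most $c_0$. The resulting causal curve proves the claim.

Let $y(t,x,\theta)$ and $\pi(t,x,\theta)$ be the position and covector at time $t_1$
of the ray that equals $(x,\theta)$ at time $t$. They are homogeneous in $\theta$ of
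degrees $0$ and $1$. By (F2),
\begin{equation}\label{maxrays}
\varphi(t,x)=t_1+\max_{\theta\in S^2}p\cdot y(t,x,\theta).
\end{equation}
In particular $\varphi$ is continuous. Let $G:S^2\to\Sigma$ be the radial projection
of $\pi(t_0,x_0,\cdot)$ to $\Sigma$. We define $\Sigma_{\rm reg}$ as the set of
regular values $p$ of $G$ at which the support function of
$J^-(z_0)\cap\{t=t_1\}$ is differentiable. This set has full measure, by Sard's
theorem and because convex functions are differentiable almost everywhere.

Let $\Phi_t(y)$ and $\xi(t,y)$ be the position and covector at time $t$ of the ray
that starts from $(y,p)$ at time $t_1$.

\begin{Lemma}\label{lem_tube}
Let $p\in\Sigma_{\rm reg}$. There is $y_0$ such that the ray
$\gamma=\{(t,\Phi_t(y_0)):t_1\le t\le t_0\}$ ends at $z_0$, and
\begin{equation}\label{thin}
J^-(z_0)\cap\{t\ge t_1\}\cap\{\varphi\ge s_0\}=\gamma .
\end{equation}
There are also $t_2>t_0$ and a ball $B$ centred at $y_0$ such that
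$(t,y)\mapsto(t,\Phi_t(y))$ is a diffeomorphism from $[t_1,t_2]\times B$ onto a tube
$\mathcal T$. In $\mathcal T$ the function $\varphi$ is smooth, and
\[
\varphi=t_1+p\cdot y,\qquad\nabla\varphi=\xi(t,y),\qquad\p_t\varphi=F(z,\nabla\varphi).
\]
\end{Lemma}

\begin{proof}
Since the support function is differentiable at $p$, the maximum defining
$\varphi(z_0)$ is attained at a single point $y_0$. By (F2), $\gamma$ is the only
maximizing curve. If $z$ belongs to the left side of \eqref{thin}, then a maximizing
curve for $z$, followed by a causal curve to $z_0$, is maximizing for $z_0$. This
proves \eqref{thin}.

Next we show that $d\Phi_{t_0}(y_0)$ is invertible. Otherwise the linearized flow
along $\gamma$ takes some $(\delta y,0)\ne0$ at time $t_1$ to some
$(0,\delta\theta)\ne0$ at time $t_0$. Then $d_\theta\pi(\delta\theta)=0$ at
$\theta=\xi(t_0,y_0)$. By homogeneity $\delta\theta$ is not a multiple of $\theta$.
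So $p$ is a critical value of $G$, which is excluded.

As $z\to z_0$, the starting points of the maximizing rays for $z$ tend to $y_0$.
Indeed, each limit point is a maximizer for $z_0$. Since $\Phi_t$ is injective near
$y_0$ for $t$ near $t_0$, all rays starting close to $y_0$ are maximizing up to some
time $t_2>t_0$. By the monotonicity of $\varphi$,
\begin{equation}\label{const}
\varphi(t,\Phi_t(y))=t_1+p\cdot y\quad\text{for }t_1\le t\le t_2\text{ and $y$ near }y_0 .
\end{equation}
The flow preserves the form $\xi\cdot dx$, because $F$ is homogeneous of degree one.
Thus wherever $d\Phi_t$ is invertible, \eqref{const} shows that $\varphi$ is smooth,
with $\nabla\varphi=\xi$ and $\p_t\varphi=-\xi\cdot\dot x=F$.

It remains to show that $d\Phi_t(y_0)$ is invertible for $t<t_0$. We use a standard
Riccati comparison. Suppose that $t_*<t_0$ is the last time at which invertibility
fails. On $(t_*,t_0]$ the Hessian $K(t)=\nabla^2\varphi(t,\Phi_t(y_0))$ satisfies
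\[
\dot K=F_{xx}+F_{x\xi}K+KF_{\xi x}+KF_{\xi\xi}K .
\]
The last term is nonnegative since $F$ is convex. So for $t\le t_0$, $K$ is bounded
above by the solution of the linear equation obtained by dropping this term, with
the same value at $t_0$. It is also bounded below, since \eqref{maxrays} is a maximum
of functions with locally uniformly bounded second derivatives.

Now every linearized ray starting from $(\delta y,0)$ satisfies
$\delta\xi=K\delta x$ on $(t_*,t_0]$. As $K$ is bounded, $\delta x(t_*)=0$ implies
$\delta\xi(t_*)=0$, and then $\delta y=0$. This contradicts the choice of $t_*$. The
lemma follows after shrinking $B$ and $t_2-t_0$.
\end{proof}

\section{Plane waves and eikonal solutions}\label{sec_waves}

\begin{proof}[Proof of Proposition \ref{prop_wave}]
Part (a) follows from Lemma~\ref{lem_tube} and \eqref{support}. The map $G$ takes the
direction of $\nabla\varphi_p(z_0)$ to $p$, and it takes null sets to null sets. This
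proves the last claim.

For (b) we use a progressing wave expansion in $\mathcal T$. By \eqref{conj}, the
series $\sum_{j\ge0}u_j(z)(\varphi-s)_+^j/j!$ is a formal solution if
\[
a(d\varphi)u_j=Lu_{j-1}+Pu_{j-2},\qquad u_{-1}=u_{-2}=0 .
\]
The symmetric matrix $a(d\varphi)$ has a one-dimensional kernel. It is spanned by $e$,
which we choose smoothly in $\mathcal T$. The $j$th equation determines the part of
$u_j$ orthogonal to $e$. The next equation is solvable exactly when
$e\cdot(Lu_j+Pu_{j-1})=0$. Since
\[
e\cdot a(d\varphi,\eta)e=\rho\,\p_t\varphi\,(F_\xi\cdot\hat\eta-\eta_0),
\]
this is a linear ordinary differential equation for $e\cdot u_j$ along the rays.

Near time $t_1$ the tube lies in the constant medium if $B$ is small, because
$s_0\ge s_*$. There $\varphi=t+p\cdot x$, and we take $u_0=e_p$ and $u_j=0$ for
$j\ge1$. This determines all $u_j$ in $\mathcal T$. The equation for $u_0$ is
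homogeneous, so $u_0$ never vanishes.

By Borel's lemma there is a smooth
$\tilde u(z,s)\sim\sum_j u_j(z)(\varphi-s)^j/j!$ that equals $e_p$ near time $t_1$.
Then $r=P(\tilde uH(\varphi-s))$ is smooth in $(z,s)$ and vanishes for $\varphi<s$.
Let $b=b(y)\in C_c^\infty(B)$ equal $1$ near $y_0$, and regard $b$ as a function on
$\mathcal T$, extended by zero. Let $W$ solve $PW=-br$ with zero Cauchy data at time
$t_1$. It is smooth in $(z,s)$, and by (F3) it vanishes for $\varphi<s$.

Consider
\[
V=U_{p,s}-b\tilde uH(\varphi-s)-W .
\]
For $s$ near $s_0$, both $PV$ and the Cauchy data of $V$ at time $t_1$ are supported
in $\{\varphi\ge s\}$, outside a fixed neighbourhood of $\gamma$. By \eqref{thin} and
(F1), this set does not meet $J^-(z)$ when $(z,s)$ is close to $(z_0,s_0)$. We
integrate against a test function of $s$ and apply (F3), and find that $V=0$ near
$(z_0,s_0)$. Thus (b) holds with $u=\tilde u+W$. Since $u=u_0$ at $s=\varphi$, the
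function $u$ does not vanish if $N$ and $I$ are small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_agree}]
Suppose that $\varphi>\varphi'$ at a point of $N\cap N'\cap\{t>t_0\}$. Then there is
a nonempty open set of $(z,s)$ with $t>t_0$, $s\in I$ and $\varphi'<s<\varphi$. On
this set $U_{p,s}=u\ne0$ and $U'_{p,s}=0$, contradicting \eqref{future}. By symmetry
$\varphi=\varphi'$ for $t>t_0$. In particular $\varphi(z_0)=\varphi'(z_0)$, so we can
shrink to a common $N$ and $I$. The equality of $u$ and $u'$ now follows from
\eqref{future}.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-estimates with temporal weight}\label{sec_est}

\begin{proof}[Proof of Proposition \ref{prop_energy}]
The energy density and flux are
\[
\mathcal E=\tfrac12\bigl(\rho|\p_tw|^2+C\nabla w:\nabla w\bigr),\qquad
S\cdot\xi=-C\nabla w:(\p_tw\otimes\xi).
\]
They satisfy $\p_t\mathcal E+\dv S=Pw\cdot\p_tw+O(\mathcal E)$. The Cauchy--Schwarz
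inequality for the form $C$ gives $|S\cdot\xi|\le F(z,\xi)\mathcal E$. Since
$\nabla\psi(z_0)=0$, we have $\mathcal E+S\cdot\nabla\psi\ge\mathcal E/2$ in $N$ if
$N$ is small.

Let $\xi=\nabla\varphi/\p_t\varphi$, so that $F(z,\xi)=1$. We multiply the energy
identity by $e^{2\sigma\psi}$ and integrate over $\{\varphi>s\}$:
\begin{multline*}
\int_{\Gamma_s}e^{2\sigma\psi}(\mathcal E+S\cdot\xi)\,dx
+2\sigma\int_{\{\varphi>s\}}e^{2\sigma\psi}(\mathcal E+S\cdot\nabla\psi)\,dz\\
=-\int_{\{\varphi>s\}}e^{2\sigma\psi}\bigl(Pw\cdot\p_tw+O(\mathcal E)\bigr)\,dz .
\end{multline*}
On $\Gamma_s$ we have $Dw=\nabla w-\p_tw\otimes\xi$, and completing the square gives
\[
2(\mathcal E+S\cdot\xi)=C\,Dw:Dw+(\rho I-C[\xi])\p_tw\cdot\p_tw .
\]
The matrix $\rho I-C[\xi]=-a(d\varphi)/(\p_t\varphi)^2$ is nonnegative, because
$\Gamma_s$ is a front of the fastest wave. So the last term controls
$|a(d\varphi)\p_tw|^2$. Let $\mathcal R$ denote the right side of \eqref{trace}, and
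let $\operatorname{sym}$ denote the symmetric part of a matrix. For large $\sigma$ we obtain
\begin{equation}\label{en}
\sigma\int_{\Gamma_s}e^{2\sigma\psi}\bigl(|\operatorname{sym}Dw|^2+|a(d\varphi)\p_tw|^2\bigr)dx
+\sigma^2\int_{\{\varphi>s\}}e^{2\sigma\psi}\mathcal E\,dz\lesssim\mathcal R .
\end{equation}
Integrating $\p_t(e^{2\sigma\psi}|w|^2)$ over $\{\varphi>s\}$ gives in the same way
\begin{equation}\label{zero}
\sigma^3\int_{\Gamma_s}e^{2\sigma\psi}|w|^2dx+\sigma^4\int_{\{\varphi>s\}}e^{2\sigma\psi}|w|^2dz
\le\sigma^2\int_{\{\varphi>s\}}e^{2\sigma\psi}|\p_tw|^2dz\lesssim\mathcal R .
\end{equation}

View $e^{\sigma\psi}w|_{\Gamma_s}$ as a compactly supported function $g$ of
$x\in\R^3$. Its gradient is $e^{\sigma\psi}(Dw+O(\sigma|w|))$. Korn's inequality
$\norm{\nabla g}_{L^2}^2\le2\norm{\operatorname{sym}\nabla g}_{L^2}^2$, together with
\eqref{en} and \eqref{zero}, now proves \eqref{trace}. For \eqref{bulk}, take
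$s<\inf_N\varphi$ and apply Korn's inequality on each time slice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_ell}]
Let $r_k$ be the principal symbol of $R_k$ at $z_0$. By homogeneity and compactness,
\[
|\eta|\,|Y|\lesssim|r_1(\eta)Y|+|\eta|^{-1}|r_2(\eta)Y|,\qquad\eta\in(\CC\times\R^3)\setminus0,
\]
for all vectors $Y$. We use this with $\eta=\vartheta+i\sigma\,dt$, where
$\vartheta\in\R^4$ is the Fourier variable and $Y$ is the Fourier transform of
$e^{\sigma\psi}X$. By Plancherel's theorem, the proposition holds if
$e^{\sigma\psi}R_ke^{-\sigma\psi}$ is replaced by the constant coefficient operator
$r_k(d-\sigma\,dt)$. The constant in this estimate does not depend on $N$.

Since $d\psi(z_0)=dt$, the difference of these two operators is a sum of terms
$bY_1$ if $k=1$, and $Y_2bY_1$ if $k=2$. Here each $Y_j$ is $\sigma$ or a coordinate
derivative, and $|b|\lesssim\diam N+\sigma^{-1}$ in $N$. The operators
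$(\sigma^2-\Delta_z)^{-1/2}Y_2$ have norm at most one on $L^2$. So the error is
$O(\diam N+\sigma^{-1})\norm X_1$, and it can be absorbed.
\end{proof}

\section{Injectivity of the symbol}\label{sec_alg}

Here $\rho$ and $C$ are frozen at $z_0$. Let $\mathbb K$ be the field of complex
rational functions of $\xi$.

\begin{Lemma}\label{lem_irr}
Assume \eqref{A3}. Then $C[\xi]$ has no invariant subspace in $\mathbb K^3$ other than
$0$ and $\mathbb K^3$. If $Y(\xi)$ is a matrix of polynomials with
$Y(\xi)e(\xi)=0$ on a nonempty open set, then $Y=0$.
\end{Lemma}

\begin{proof}
A nontrivial invariant subspace would make the characteristic polynomial reducible
over $\mathbb K$. Being a monic cubic with polynomial coefficients, it would then have
a polynomial root $q$. For real $\xi$, the number $q(\xi)$ is an eigenvalue of
$C[\xi]$, so it is real and $O(|\xi|^2)$. Thus $q$ is a quadratic form, contrary to
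\eqref{A3}.

Let $y(\xi)$ be a row of $Y$, written as a column. The vectors $y$, $C[\xi]y$ and
$C[\xi]^2y$ are orthogonal to $e(\xi)$ on an open set, so their determinant vanishes
identically. By the Cayley--Hamilton theorem they span an invariant subspace, which
is proper. Hence $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_alg}]
By \eqref{A2}, the functions $\tau=F(\xi)$ and $\pm e(\xi)$ are real analytic on the
connected set $\R^3\setminus0$. The expressions \eqref{symbols} are homogeneous in
$\xi$ and odd in $e$. Therefore they vanish for all $\xi\neq0$.

Put $S=\frac12(C[\xi,\hat\eta]+C[\hat\eta,\xi])$, so that
$a(\zeta,\eta)=S-\rho\tau\eta_0I$. The analytic function $\alpha(\xi)$ is not
identically zero. Indeed $\alpha(\xi)+\alpha(-\xi)=-2\rho\tau\eta_0$, and if
$\eta_0=0$ then $\alpha(\hat\eta)=\lambda(\hat\eta)>0$. On the open dense set where
$\alpha\ne0$, the function $m=\omega/(2\alpha)$ satisfies
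\begin{equation}\label{two}
X[\xi]e=2m\,(S-\rho\tau\eta_0I)e,\qquad X[\hat\eta,\xi]e=m\,a(\eta)e .
\end{equation}
We will show that $X[\xi]=0$ for all $\xi$.

\emph{The case $\eta_0\ne0$.} The matrix $a(\eta)$ is not zero, since $C[\hat\eta]$
is not a multiple of $I$ when $\hat\eta\ne0$, by \eqref{A2}. By Lemma~\ref{lem_irr},
$a(\eta)e(\xi)\ne0$ on an open dense set. Now replace $\xi$ by $-\xi$ in \eqref{two}.
This leaves $\tau$, $e$ and $X[\xi]$ unchanged and reverses the signs of $S$ and
$X[\hat\eta,\xi]$. The second equation gives $m(-\xi)=-m(\xi)$, and the first then
becomes
\[
X[\xi]e=2m(\xi)(S+\rho\tau\eta_0I)e .
\]
Comparing with \eqref{two} gives $m=0$. Thus $X[\xi]e=0$, and $X[\xi]=0$ by
Lemma~\ref{lem_irr}.

\emph{The case $\eta_0=0$.} Now $a(\eta)=C[\hat\eta]$ is invertible. The matrix
$Y(\xi)=C[\hat\eta]^{-1}X[\hat\eta,\xi]$ is linear in $\xi$ and satisfies
$Y(\xi)e=me$. Hence the commutator of $Y(\xi)$ and $C[\xi]$ annihilates $e$, and so
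does $X[\xi]-2SY(\xi)$. By Lemma~\ref{lem_irr},
\begin{equation}\label{comm}
Y(\xi)C[\xi]=C[\xi]Y(\xi),\qquad X[\xi]=2SY(\xi)\qquad\text{for all }\xi .
\end{equation}
At $\xi=\hat\eta$ the second identity reads $X[\hat\eta]=2X[\hat\eta]$, so
$Y(\hat\eta)=0$. Thus $Y(\xi)=Y(\xi+r\hat\eta)$ commutes with $C[\xi+r\hat\eta]$ for
all $r$, and therefore with $C[\hat\eta]$.

Since $\lambda(\hat\eta)$ is simple, it follows that
$Y(\xi)e(\hat\eta)=\ell(\xi)e(\hat\eta)$ for a linear function $\ell$. The kernel of
$Y(\xi)-\ell(\xi)I$ in $\mathbb K^3$ is then nonzero and invariant under $C[\xi]$. So
$Y(\xi)=\ell(\xi)I$. The symmetry $X_{ijkl}=X_{ijlk}$ says that $Y(\xi)v=Y(v)\xi$ for
all $v$, that is, $\ell(\xi)v=\ell(v)\xi$. This forces $\ell=0$, and $X[\xi]=0$ by
\eqref{comm}.

In both cases $X_{ijkl}=-X_{ilkj}$. Combining this with $X_{ijkl}=X_{ijlk}$, we get
\[
X_{ijkl}=X_{ijlk}=-X_{iklj}=-X_{ikjl}=X_{iljk}=X_{ilkj}=-X_{ijkl}.
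\]
Hence $X=0$.
\end{proof}

\begin{Remark}\label{rem_iso}
Proposition~\ref{prop_alg} fails for isotropic tensors. Take $\eta=dt$ and
$X\eps:\eps=\eps_{12}^2-\eps_{11}\eps_{22}$. Then $X[\xi]\xi=0$, and both symbols
annihilate $X$. We do not know whether the theorems remain true without \eqref{A3}.
\end{Remark}

\begin{Example}\label{ex_cubic}
For a cubic crystal, in Voigt notation,
\[
C[\xi]=C_{44}|\xi|^2I+\beta\,\xi\otimes\xi+\kappa\operatorname{diag}(\xi_1^2,\xi_2^2,\xi_3^2),
\]
with $\beta=C_{12}+C_{44}$ and $\kappa=C_{11}-C_{12}-2C_{44}$. Suppose that
$0<|\kappa|<\beta$. The gap below the largest eigenvalue is at least
$(\beta-|\kappa|)|\xi|^2$, so \eqref{A2} holds.

On the plane $\xi_3=0$, one eigenvalue is $C_{44}|\xi|^2$. The other two have
discriminant $(\beta+\kappa)^2(\xi_1^2-\xi_2^2)^2+4\beta^2\xi_1^2\xi_2^2$, which is
not a square. So a form $q$ as in \eqref{A3} equals $C_{44}|\xi|^2$ on each
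coordinate plane, and hence everywhere. But
\[
\det\bigl(C[\xi]-C_{44}|\xi|^2I\bigr)=\kappa^2(\kappa+3\beta)\xi_1^2\xi_2^2\xi_3^2
\]
is not identically zero. Thus \eqref{A3} holds. Both conditions are invariant under
rotations, so the axes of the crystal may vary with $(t,x)$ as well as its constants.
\end{Example}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}\label{sec_red}

In both theorems we may assume that the media are constant for large $|x|$. To see
this, let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $\overline\Omega$, or near the
projection of $M$. Replace $\rho$, $C$ and $C'$ by
\[
\rho(\chi(x)z),\qquad C(\chi(x)z),\qquad C(\chi(x)z)+C'(z)-C(z).
\]
The new media satisfy \eqref{A1}--\eqref{A2}, and neither the data nor $C-C'$ has
changed. Below, $U$ and $U'$ are the smooth solutions obtained by integrating
$U_{p,s}$ and $U'_{p,s}$ against the same test function of $s$.

\begin{proof}[Proof of Theorem \ref{thm2}]
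By assumption there is a solution of $P'u'=0$ in $M$ with the same Cauchy data as
$U|_M$. The function that equals $u'$ in $M$ and $U$ outside $M$ is a weak solution
for $P'$ in $\R^{1+3}$. It equals the incident wave for $t\ll0$, so it is $U'$. Hence
$U=U'$ outside $M$, and Theorem~\ref{thm3} applies for any $T$ with
$M\subset\{t<T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Green's formula, the adjoint of $\Lambda_C$ is conjugate under $t\mapsto-t$ to the
Dirichlet-to-Neumann map of the time-reversed medium. We may therefore reverse time,
and assume that the hypotheses made for $t\le0$ hold for $t\ge0$ instead.

By causality, $\Lambda_Cf=\Lambda_{C'}f$ for all smooth $f$ that vanish for $t\ll0$.
In particular this holds for $f=U|_{\R\times\p\Omega}$. The gluing argument above
shows that $w=U-U'$ is supported in $\R\times\overline\Omega$. Moreover $Pw=0$ for
$t>0$, where the coefficients are analytic near the support of $w$.

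Let $\overline\Omega\subset\{|x|\le R\}$, choose $\eps>0$ with $16R\eps<c_0^2$, and
put $T=(2R/\eps)^{1/2}$. Suppose that $w(t_*,\cdot)\ne0$ for some $t_*>T$. The
function $g=x_1-\eps(t-t_*)^2$ attains its maximum over $\supp w$ at a point where
$\eps(t-t_*)^2\le2R$. At this point $t>0$ and $(\p_tg)^2\le8R\eps<c_0^2/2$. Since
$C[\xi]\ge\frac12c_0^2\rho|\xi|^2I$ by \eqref{A1}, the matrix $a(dg)$ is invertible
there.

By Holmgren's theorem \cite{John}, a solution of a system with analytic coefficients
that vanishes on one side of a noncharacteristic hypersurface vanishes near it. This
is a contradiction. Hence $U=U'$ for $t>T$, and Theorem~\ref{thm3} gives $C=C'$.
\end{proof}

\end{document}
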